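\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Conformal View of Wave-Packet Interference: Quantum Caves without Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complex quantum trajectories of two interfering Gaussian packets of equal width are obtained in closed form. In a head-on collision, a trajectory is confined to a quantum cave exactly as long as the mean fringe visibility on the real axis exceeds a constant of its motion. This gives the capture time, the number of turns and the decay law of the trapped ensemble. The Lyapunov exponent, previously reported to be positive, is zero for every trajectory. For an arbitrary analytic wave function in one dimension, we prove that the Lyapunov exponent of almost every trajectory is at most its exponential rate of escape to infinity. This rate vanishes for all finite superpositions of equal-width free packets, of oscillator eigenstates and coherent states, or of plane waves. For these states, among trajectories in a bounded region that keep a fixed distance from the nodes, at most countably many have a positive exponent, and the number that can be distinguished grows at most quadratically in time.
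\end{abstract}

\maketitle

Interference between wave packets underlies atom and molecule interferometry \cite{cronin} and reveals the coherence of Bose-Einstein condensates \cite{andrews}. The complex quantum Hamilton-Jacobi formalism \cite{leacock,john} describes it through trajectories in the complex coordinate plane, which serve both to interpret \cite{sanz,mathew} and to compute \cite{goldfarb} fringe patterns. Chou, Sanz, Miret-Art\'es and Wyatt \cite{caves,annals} found that, when two packets collide, these trajectories wind for a while between neighboring nodes, in structures they named {\it quantum caves}. They proposed the average wrapping time and the rotation of the nodal line as two measures of the interference lifetime. They also inferred a positive Lyapunov exponent and suggested that the caves may produce chaos \cite{caves}, as moving nodes do in two-dimensional Bohmian mechanics \cite{wisniacki,efthymiopoulos}. Chaos of complex trajectories in one dimension has been advocated on other grounds as well \cite{yang}. Closed-form trajectories are known for some stationary states and for single packets \cite{john,chouwyatt,dey}. For colliding packets, to our knowledge, they have been obtained only numerically or by linearization near a stagnation point \cite{annals}, and the question of chaos has remained unsettled.

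In this Letter, we first integrate the two-packet problem exactly. The solution shows that the two proposed lifetimes are governed by one observable, the fringe visibility, and that the Lyapunov exponent is zero. We then show that the lack of exponential instability does not depend on solvability. It follows for general wave functions from the fact that the flow is conformal and one-to-one. The tools for this second part are area and distortion estimates, which are standard in holomorphic dynamics (see, e.g., Ref.~\cite{levin}).

We set $\hbar=m=1$. Time is real, and trajectories obey
\begin{equation}
 \dot z=v(z,t)=-i\,\Psi'(z,t)/\Psi(z,t),
 \label{guide}
\end{equation}
where a prime denotes $\partial/\partial z$. A trajectory ends if it reaches a node. Its sensitivity to the initial point $z_0$ is
\begin{equation}
 J(t)=\frac{\partial z(t)}{\partial z_0}=\exp\int_0^t v'\,dt ,
 \label{J}
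\end{equation}
where $2v'=\Gamma+i\Omega$ contains the divergence and vorticity of the flow \cite{caves}. For a trajectory that exists for all $t\ge0$, let $\overline\lambda$ and $\underline\lambda$ be the upper and lower limits of $t^{-1}\ln|J|$ as $t\to\infty$. When they agree, their value is the Lyapunov exponent $\lambda$.

For the potential $V=\omega^2z^2/2$ we use a complex form of the lens transformation \cite{niederer},
\begin{equation}
 \Psi=g^{1/2}e^{-\nu z^2/2}F(w,s),\qquad w=gz,
 \label{lens}
\end{equation}
where $\dot\nu=-i(\nu^2-\omega^2)$, $\dot g=-i\nu g$ and $\dot s=-ig^2$. Substitution reduces the Schr\"odinger equation to $F_s=-F_{ww}/2$. Since $v=i\nu z-igF_w/F$, Eq.~(\ref{guide}) becomes
\begin{equation}
 \dot w=\dot s\,F_w/F .
 \label{ws}
\end{equation}
We need three cases:
\begin{align}
 \omega&=0: & \nu&=g=s=(1+it)^{-1}, \label{free}\\
 \omega&=1: & \nu&=1,\quad g=e^{-it},\quad s=e^{-2it}/2, \label{trap}\\
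 \omega&=0: & \nu&=0,\quad g=1,\quad s=-it. \label{plane}
\end{align}
The solution $F_a=e^{aw-a^2s/2}$ is a free Gaussian packet in case (\ref{free}) and a coherent state in case (\ref{trap}), with initial position ${\rm Re}\,a$ and momentum ${\rm Im}\,a$. In case (\ref{plane}) it is a plane wave when $a$ is imaginary.

Two packets of equal width, with arbitrary positions, momenta and nonzero amplitudes, are described up to a constant factor by $F=e^{\chi}F_{b+a}+e^{-\chi}F_{b-a}$, where $a\neq0$, $b$ and $\chi$ are complex. Define
\begin{equation}
 \zeta=a(w-bs)+\chi,\qquad u=\sinh\zeta .
\end{equation}
Then $F_w/F=b+a\tanh\zeta$, and Eq.~(\ref{ws}) gives $\dot\zeta=a^2\dot s\tanh\zeta$. This is the linear equation $\dot u=a^2\dot s\,u$, so that
\begin{equation}
 \sinh\zeta(t)=e^{a^2[s(t)-s(0)]}\sinh\zeta(0).
 \label{exact}
\end{equation}
With $\zeta$ followed continuously, Eq.~(\ref{exact}) gives every trajectory.

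The geometry of the caves is now explicit. The nodes lie at $\zeta=i\pi(n+1/2)$, that is, at $u=\pm i$. The region $|u|<1$, or $|\sinh{\rm Re}\,\zeta|<|\cos{\rm Im}\,\zeta|$, is a chain of disjoint cells that touch at the nodes. The $n$th cell is the conformal image of the unit disk under $\zeta=i\pi n+(-1)^n\,{\rm arsinh}\,u$. We take these cells as the caves. Unlike the isosurfaces of Ref.~\cite{caves}, they involve no choice of level. The axis $u=0$ of each cave is itself a trajectory, and $\arg u$ measures the winding around it in the frame that moves with the nodes.

Consider the free head-on collision, for which $b=\chi=0$ and $a=q-ik$ with $q,k>0$. The units of length and time are $\sqrt2\sigma_0$ and $2m\sigma_0^2/\hbar$, where $\sigma_0$ is the initial width. The packets start at $\pm q$ and meet at $t_c=q/k$. Put
\begin{equation}
 A=q^2+k^2,\qquad \theta=\arctan t-\arctan t_c .
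\end{equation}
Then $a=-i\sqrt A\,e^{i\arctan t_c}$ and $2s=1+e^{-2i\arctan t}$. It follows that $\zeta=-i\sqrt A\,|s|e^{-i\theta}z$, so $\theta$ is the angle between the nodal line and the real axis. It also follows that $a^2[s(t)-s(t_c)]=A(1-e^{-2i\theta})/2$. With $u_c=u(t_c)$, Eq.~(\ref{exact}) becomes
\begin{equation}
 u(t)=\frac{u_c}{\mathcal V(t)}\exp\Big(\frac{iA}{2}\sin2\theta\Big),
 \label{spiral}
\end{equation}
where
\begin{equation}
 \mathcal V(t)=e^{-A\sin^2\theta}=\exp\Big[-\frac{(q-kt)^2}{1+t^2}\Big].
 \label{vis}
\end{equation}
The normalized packets have moduli proportional to $\exp\{-[x\mp(q-kt)]^2/[2(1+t^2)]\}$ on the real axis. A Gaussian integral therefore gives
\begin{equation}
 \mathcal V(t)=\int_{-\infty}^{\infty}|\psi_L\psi_R|\,dx .
\end{equation}
This is the local fringe visibility $2|\psi_L\psi_R|/(|\psi_L|^2+|\psi_R|^2)$ averaged over the density $(|\psi_L|^2+|\psi_R|^2)/2$. Hence {\it a trajectory is inside a cave if and only if the mean visibility on the real axis exceeds $|u_c|$.}

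Since $\mathcal V$ rises until $t_c$ and falls afterwards, a trajectory makes at most one visit to a cave. Let $h=-\ln|u_c|$. For $0<h<\min(q^2,k^2)$, the capture and release times are the roots of $(q-kt)^2=h(1+t^2)$,
\begin{equation}
 t_\pm=\frac{qk\pm\sqrt{h(A-h)}}{k^2-h}.
 \label{times}
\end{equation}
They correspond to opposite nodal angles, $\sin\theta=\pm\sqrt{h/A}$. The residence time and the number of counterclockwise turns are thus
\begin{equation}
 \tau=\frac{2\sqrt{h(A-h)}}{k^2-h},\qquad
 \frac{\Delta\arg u}{2\pi}=\frac{\sqrt{h(A-h)}}{\pi}.
 \label{turns}
\end{equation}
A trajectory with $h\le0$ is never captured, one with $h>q^2$ starts inside a cave, and one with $h\ge k^2$ never leaves. The winding is counterclockwise only for $|\theta|<45^\circ$, because $d\arg u/d\theta=A\cos2\theta$. Its axes are the straight lines $z=i\pi n(1+it)/a$. The stagnation points satisfy $\tanh\zeta=z/a$, so they approximate these axes where $|z|\ll|a|$.

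The vorticity along a trajectory is also elementary,
\begin{equation}
 \Gamma+i\Omega=2i\nu+\frac{2a^2\dot s}{1+u^2}.
\end{equation}
The spikes observed in Ref.~\cite{caves} arise when $u$ passes near $\pm i$, once every half turn. The wrapping time was defined there through minima of $\Omega$, so it need not equal $\tau$, but the two can be compared. That example has $q=5$, $k=4$ and a time unit of 4 a.u. Capture at $3.7$ a.u.\ gives $h\approx0.91$, and Eqs.~(\ref{times}) and (\ref{turns}) then give release at $6.9$ a.u.\ after $1.9$ turns. The reported wrapping lasts from $3.7$ to $6.9$ a.u.\ and spans five spikes, or four half turns.

The lifetime of an ensemble follows as well. The trajectory that crosses the real axis at $x$ at time $t_c$ has $u_c=-i\sin\xi$, with $\xi=kx$. We weight it by $|\Psi(x,t_c)|^2\propto e^{-\xi^2/A}\cos^2\xi$. By Poisson summation, the density of $\xi$ modulo $\pi$ is proportional to $\cos^2\xi\,(1+2\sum_{n\ge1}e^{-n^2A}\cos2n\xi)$. Integrating over $|\sin\xi|<\mathcal V$ gives the fraction of the ensemble inside the caves,
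\begin{equation}
 P(t)=\frac2\pi\Big(\arcsin\mathcal V+\mathcal V\sqrt{1-\mathcal V^2}\Big)\big[1+O(e^{-A})\big].
 \label{survival}
\end{equation}
Wrapping, nodal rotation and visibility therefore determine one another through Eqs.~(\ref{vis}) and (\ref{survival}). In the example, $P>1/e$ requires $\mathcal V>0.293$, which holds for $3.8$ a.u. This happens to coincide with the lifetime obtained in Ref.~\cite{caves} from a chosen window of $\pm10^\circ$. The {\it mean} residence time, however, is infinite for every $q$ and $k$, because $\mathcal V(\infty)=e^{-k^2}>0$. The permanently trapped fraction is about $10^{-7}$ in the example. It is of order one for slow packets, where infinite wrapping times were noted in Ref.~\cite{annals}.

The divergence of neighboring trajectories has a simple origin. By Eq.~(\ref{exact}), a trajectory hits a node only if $u(0)=\pm ie^{-a^2[s(t)-s(0)]}$ for some $t$. Such initial points form countably many curves. Near a node $\zeta_*$ we have $u=\pm i\cosh(\zeta-\zeta_*)$. Two paths $u(t)$ that pass on opposite sides of $\pm i$ therefore emerge on branches related by $\zeta\to2\zeta_*-\zeta$. However close they were initially, the two trajectories leave in opposite directions. This abrupt separation is a discontinuity of the flow map. Its derivative, from Eq.~(\ref{exact}), is
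\begin{equation}
 J(t)=\frac{e^{a^2[s(t)-s(0)]}}{g(t)}\,\frac{\cosh\zeta(0)}{\cosh\zeta(t)}.
 \label{Jexact}
\end{equation}
For free packets $u=u_\infty e^{a^2s}$ with $s\to0$, and $\cosh^2\zeta=1+u^2$. Hence $|J|$ grows like $t$, or like $t^{3/2}$ if $u_\infty=\pm i$. In the harmonic trap the packets collide infinitely often, but $u$, and with it $|J|$, has period $\pi$. In both cases {\it $\lambda=0$ for every trajectory that exists for all times.} A finite-time estimate for free packets is positive, but it decays like $(\ln t)/t$.

We now leave solvable models. Let $\Psi(z,t)$ be continuous in both variables and analytic in $z$ on a domain of the plane. The potential is arbitrary and may depend on time. Define the escape rate of a trajectory by
\begin{equation}
 \mu=\limsup_{t\to\infty}t^{-1}\ln(1+|z(t)|).
\end{equation}
For $K\ge1$, call a trajectory {\it $K$-regular} up to time $T$ if, for all $t\le T$, we have $|z(t)|\le K$ and $v$ is analytic with $|v'|,|v''|\le K$ on the closed disk of radius $1/K$ about $z(t)$. Call it {\it tame} if, for each $\delta>0$, it is $e^{\delta T}$-regular up to time $T$ for all large $T$. We prove four statements.

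(i) Fix observation times $t_n$ with $t_n/\ln n\to\infty$, for instance $t_n=n\Delta t$. Except for initial points in a set of zero area, every trajectory that exists for all times satisfies
\begin{equation}
 \limsup_{n\to\infty}t_n^{-1}\ln|J(t_n)|\le\mu .
 \label{main}
\end{equation}
In particular, $\lambda\le\mu$ almost everywhere that $\lambda$ exists. Arbitrarily close encounters with nodes are allowed.

(ii) Let $0<\epsilon\le1/K$. If $N$ trajectories are $K$-regular up to time $T$, and each pair is more than $\epsilon$ apart at some $t\le T$, then
\begin{equation}
 N\le100K^2(1+KT)^2/\epsilon^2 .
 \label{count}
\end{equation}

(iii) The trajectories that are $K$-regular for all times and have $\underline\lambda>0$ are at most countable, and
\begin{equation}
 \sum_j\underline\lambda_j^{\,2}\le25K^6 .
 \label{sumrule}
\end{equation}

(iv) The initial points of tame trajectories with $\overline\lambda>0$ form a set of Hausdorff dimension zero. They thus occupy zero length on any launching curve, such as the real axis or an isochrone.

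To prove (i), let $U_t$ be the open set of initial points whose trajectories exist through time $t$. On $U_t$ the map $z_0\mapsto z(t)$ is analytic, by analytic dependence on initial data, and one-to-one, by uniqueness of solutions. Its real Jacobian is $|J|^2$. For any $\alpha>1$, a change of variables gives
\begin{equation}
 \int_{U_t}\frac{|J(t)|^2\,d^2z_0}{(1+|z(t)|^2)^\alpha}
 \le\int_{\mathbb C}\frac{d^2z}{(1+|z|^2)^\alpha}=\frac{\pi}{\alpha-1}.
 \label{area}
\end{equation}
Set $t=t_n$, restrict the integral to $\bigcap_tU_t$, divide by $n^2$ and sum over $n$. The result is finite, so the summed integrand is finite for almost every $z_0$. For such points $|J(t_n)|\le C(z_0)\,n\,(1+|z(t_n)|)^\alpha$, and the left side of Eq.~(\ref{main}) is at most $\alpha\mu$. Letting $\alpha\to1$ along a sequence proves (i).

The other statements rest on a distortion estimate. For a trajectory that is $K$-regular up to time $T$, let
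\begin{equation}
 B(t)=1+K\int_0^t|J|\,dt .
\end{equation}
Since $d|J|/dt\le K|J|$, we have $|J(t)|\le B(t)$. Write a neighboring trajectory as $z+J\eta$, with $0<|\eta_0|\le1/[2KB(T)]$. As long as $|J\eta|\le1/K$, Taylor's theorem gives $|J\dot\eta|\le K|J\eta|^2/2$, that is, $|d\eta^{-1}/dt|\le\dot B/2$. Thus $|\eta^{-1}-\eta_0^{-1}|\le B(T)/2\le|\eta_0|^{-1}/4$, and
\begin{equation}
 \tfrac45|J\eta_0|\le|J\eta|\le\tfrac43|J\eta_0|\le\frac{2}{3K}.
 \label{distort}
\end{equation}
The separation never reaches $1/K$, so these bounds hold for all $t\le T$.

Consequently, a closed disk of radius $r\le1/[2KB(T)]$ about $z_0$ is carried to a region that lies in $|z|\le2K$ and contains the disk of radius $\frac45|J(t)|r$ about $z(t)$. Take several $K$-regular trajectories whose initial disks, of radii $r_j$, are disjoint. The images remain disjoint, and comparing areas gives
\begin{equation}
 \sum_j|J_j(t)|^2r_j^2\le\tfrac{25}{4}K^2,\qquad t\le T.
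 \label{pack}
\end{equation}

For (ii), choose $r_j=\epsilon/[4B_j(T)]$. If two disks met, with $r_j\ge r_l$, their centers would be within $2r_j\le1/[2KB_j(T)]$. Equation~(\ref{distort}) would then keep the two trajectories within $2\epsilon/3$, contrary to hypothesis. The disks are therefore disjoint. Adding Eq.~(\ref{pack}) at $t=0$ to $K$ times its integral over $[0,T]$ gives
\begin{equation}
 \sum_j\frac{1+K\int_0^T|J_j|^2dt}{B_j(T)^2}\le\frac{100K^2(1+KT)}{\epsilon^2}.
\end{equation}
By the Cauchy-Schwarz inequality, each term on the left is at least $1/(1+KT)$. This proves Eq.~(\ref{count}), and shows that it bounds the size of any disjoint family of such disks.

For (iii), take finitely many of the trajectories in question. Each $B_j$ tends to infinity, so the disks with $r_j=1/[2KB_j(t)]$ are disjoint for all $t$ beyond some $t_1$. Equation~(\ref{pack}) with $T=t$ then reads $\sum_j(\dot B_j/B_j)^2\le25K^6$. Averaging over $[t_1,T]$ and using the Cauchy-Schwarz inequality yields
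\begin{equation}
 \sum_j\left[\frac{\ln B_j(T)-\ln B_j(t_1)}{T-t_1}\right]^2\le25K^6 .
\end{equation}
Since $B_j\ge|J_j|$, the limit $T\to\infty$ gives Eq.~(\ref{sumrule}) for every finite family. Only finitely many exponents can therefore exceed a given positive number, and (iii) follows.

For (iv), fix $\Lambda,\delta>0$ and put $K=e^{\delta n}$. Let $E_n$ be the set of initial points that are $K$-regular up to time $n$ and have $B(n)\ge e^{\Lambda n}$. Because $B(n)\ge\max_{t\le n}|J(t)|$, a tame trajectory with $\overline\lambda>\Lambda$ starts in infinitely many $E_n$. Surround each point of $E_n$ by the disk of radius $1/[4KB(n)]$. By the Vitali covering lemma \cite{mattila}, a family of disks of bounded radii has a disjoint subfamily whose fivefold enlargements cover its union. Equation~(\ref{count}) with $\epsilon=1/K$ bounds the size of this subfamily. Hence $E_n$ is covered by at most $400n^2e^{6\delta n}$ disks of diameter less than $3e^{-\Lambda n}$. The sum of the $D$th powers of these diameters over all $n$ converges when $D>6\delta/\Lambda$. The points lying in infinitely many $E_n$ thus have dimension at most $6\delta/\Lambda$. Letting $\delta\to0$, and then taking the union over $\Lambda=1,\frac12,\frac13,\ldots$, proves (iv).

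Neither the escape rate in (i) nor the exceptions in (iii) can be dropped. For a Gaussian on the barrier $V=-z^2/2$, Eq.~(\ref{lens}) with $F=1$ and $\nu(0)=g(0)=1$ gives $z(t)=z_0(\cosh t+i\sinh t)$, so $\lambda=\mu=1$ for $z_0\ne0$. The ground state $\Psi=e^{z-z^4/4}$ of $V=[(z^3-1)^2-3z^2]/2$ has $v=i(z^3-1)$, and the trajectory at rest at $z=e^{2\pi i/3}$ has $\lambda=3\sqrt3/2$.

It remains to control escape and regularity for interference problems. Let $F\not\equiv0$ be any finite linear combination of the functions $\partial_a^lF_a$, in any of the cases (\ref{free})--(\ref{plane}). This includes any number of free packets of equal width. It also includes all finite superpositions of coherent states and oscillator eigenstates (the derivatives at $a=0$), and all finite superpositions of eigenstates of a box or a ring. The translates of $F$ in $w$ and $s$ span a finite-dimensional space $\mathcal F$.

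A nonzero $f\in\mathcal F$ cannot vanish identically at $s=0$, since it is entire and $f_s=-f_{ww}/2$. There is therefore a closed annulus, centered at the origin and inside $|w|<1$, on which $f(w,0)$ has no zero. On this annulus $|f_w/f|$ remains bounded under small changes of $s$ and $f$. Finitely many such neighborhoods cover the unit sphere of $\mathcal F$. So there are constants $M,\beta>0$ such that every nonzero $f\in\mathcal F$ has an annulus of this kind, of width greater than $M\beta$, on which $|f_w/f|\le M$ for $|s|\le\beta$.

Apply this to the translate of $F$ centered at any point of a trajectory. By Eq.~(\ref{ws}), $w$ cannot cross the annulus, and so moves by less than 1, while $s$ travels an arc length $\beta$. Therefore
\begin{equation}
 |w(t)-w(0)|\le1+\frac1\beta\int_0^t|g|^2dt .
\end{equation}
The integral is less than $\pi/2$ in case (\ref{free}) and equals $t$ in the other two. In all three cases $|z|=|w/g|$ grows at most linearly, so $\mu=0$. By (i), {\it for all these states the initial points with a positive Lyapunov exponent have zero area.}

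The same annulus controls regularity. By the argument principle, a centered circle within it encloses at most $M$ zeros of $f(w,0)$. Integrating $f_w/(wf)$ around this circle shows that $|F_w/F|\le M+M/(|g|d)$, where $d$ is the distance from $z$ to the nearest node. Thus
\begin{equation}
 |v|\le|z|+M(1+1/d).
\end{equation}
By Cauchy's estimates, a trajectory that stays in $|z|\le R$ and at least $d$ from all nodes is $K$-regular, with $K$ bounded by a polynomial in $R$ and $1/d$. Statements (ii) and (iii) apply to all such trajectories. Statement (iv) applies to every trajectory whose distance from the nodes is at least $e^{-o(t)}$.

These results show where the analogy with two-dimensional Bohmian mechanics fails. There, the saddle accompanying a moving vortex stretches one direction and compresses another \cite{wisniacki,efthymiopoulos}, so separations can grow exponentially within a fixed area. Positive entropy for a surface diffeomorphism requires such exponents of opposite sign \cite{ruelle,katok}, and Eq.~(\ref{count}) is a quantitative counterpart of this fact that needs no periodicity in time. In the complex plane the streamlines near a node look hyperbolic, but an infinitesimal disk always remains a disk. Stretching it uses up area, which a bounded region cannot supply indefinitely. Nodes can still cut an ensemble into pieces. Beyond two packets, we have not bounded the number of pieces created by exponentially close encounters, although (i) controls the Lyapunov exponents of those trajectories too. For two packets of equal width the description is complete: every trajectory follows from Eq.~(\ref{exact}), and in a head-on collision its stay in a quantum cave lasts exactly as long as the fringe visibility exceeds $|u_c|$.

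\begin{thebibliography}{99}

\bibitem{cronin} A. D. Cronin, J. Schmiedmayer, and D. E. Pritchard, Rev. Mod. Phys. {\bf 81}, 1051 (2009).

\bibitem{andrews} M. R. Andrews {\it et al.}, Science {\bf 275}, 637 (1997).

\bibitem{leacock} R. A. Leacock and M. J. Padgett, Phys. Rev. D {\bf 28}, 2491 (1983).

\bibitem{john} M. V. John, Found. Phys. Lett. {\bf 15}, 329 (2002).

\bibitem{sanz} A. S. Sanz and S. Miret-Art\'es, Chem. Phys. Lett. {\bf 458}, 239 (2008); arXiv:0710.2841.

\bibitem{mathew} K. Mathew and M. V. John, arXiv:1806.00603.

\bibitem{goldfarb} Y. Goldfarb and D. J. Tannor, J. Chem. Phys. {\bf 127}, 161101 (2007).

\bibitem{caves} C.-C. Chou, A. S. Sanz, S. Miret-Art\'es, and R. E. Wyatt, Phys. Rev. Lett. {\bf 102}, 250401 (2009); arXiv:0810.1825.

\bibitem{annals} C.-C. Chou, A. S. Sanz, S. Miret-Art\'es, and R. E. Wyatt, Ann. Phys. (N.Y.) {\bf 325}, 2193 (2010); arXiv:0909.0045.

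\bibitem{wisniacki} D. A. Wisniacki and E. R. Pujals, Europhys. Lett. {\bf 71}, 159 (2005).

\bibitem{efthymiopoulos} C. Efthymiopoulos, C. Kalapotharakos, and G. Contopoulos, Phys. Rev. E {\bf 79}, 036203 (2009); arXiv:0903.2655.

\bibitem{yang} C.-D. Yang and C.-H. Wei, Chaos Solitons Fractals {\bf 37}, 988 (2008).

\bibitem{chouwyatt} C.-C. Chou and R. E. Wyatt, Phys. Rev. A {\bf 76}, 012115 (2007).

\bibitem{dey} S. Dey and A. Fring, arXiv:1305.4619.

\bibitem{levin} G. Levin, F. Przytycki, and W. Shen, Invent. Math. {\bf 205}, 363 (2016); arXiv:1304.6178.

\bibitem{niederer} U. Niederer, Helv. Phys. Acta {\bf 45}, 802 (1972); {\bf 46}, 191 (1973).

\bibitem{mattila} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces} (Cambridge University Press, Cambridge, 1995), Chap.~2.

\bibitem{ruelle} D. Ruelle, Bol. Soc. Bras. Mat. {\bf 9}, 83 (1978).

\bibitem{katok} A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).

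\end{thebibliography}

\end{document}
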